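\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\clco}{\overline{\textnormal{conv}}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cl}{cl}

\title[Diametral diameter two properties of $F$-ideals]{A short proof that $F$-ideals inherit diametral diameter two properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diameter two property, $\Delta$-point, $F$-ideal, $M$-ideal, K\"othe--Bochner space}
\subjclass[2020]{46B04, 46B20, 46B42}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Langemets and Pirk that the diametral diameter two property and its local version pass to $F$-ideals. The one estimate involving $F$ is its monotonicity, so their extreme point hypothesis is not needed. We also shorten the proof of their stability theorem for K\"othe--Bochner spaces.
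\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ has the \emph{Daugavet property} when $\|I+T\|=1+\|T\|$ for all rank-one operators $T$ on $X$. By \cite[Lemma~2.1]{KSSW}, this amounts to
\begin{equation}\label{eq: diametral}
\sup_{u\in U}\|x-u\|=2
\end{equation}
for all norm-one $x$ and all slices $U$ of the unit ball. The diametral diameter two properties ask for \eqref{eq: diametral} only when $x\in U$. A norm-one element $x$ is a \emph{$\Delta$-point} \cite{AHLP} if \eqref{eq: diametral} holds for all slices $U$ containing $x$, and a \emph{super $\Delta$-point} \cite{MPR} if it holds for all relatively weakly open subsets $U$ of the unit ball containing $x$. The space has the \emph{diametral local diameter two property} (DLD2P) if its unit sphere consists of $\Delta$-points, and the \emph{diametral diameter two property} (DD2P) if it consists of super $\Delta$-points (see \cite{IK} and \cite{BLR}).

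The Daugavet property passes to $M$-ideals \cite[Proposition~2.10]{KSSW}, and so do the DD2P and the DLD2P \cite[Propositions~2.3.4 and 2.3.5]{Pirk}. J.~Langemets and K.~Pirk \cite[Theorem~3.2]{LP} extended the latter result to $F$-ideals, for absolute normalized norms $F$ such that $(1,0)$ is an extreme point of the unit ball of $(\mathbb R^2,F^*)$. They take a functional that norms the difference of two almost diametral points and show that its component in the annihilator of the ideal is small. For this they need a lemma stating that $(1,0)$ is strongly exposed. They then move one of the points into the ideal and add up the errors. (The erratum \cite{Erratum} concerns a different statement of \cite{LP}.)

The other closely related results concern absolute sums. Pirk \cite[Theorem~3.4.4]{Pirk} gave conditions under which a coordinate of a $\Delta$-point is, after normalization, a $\Delta$-point. J.~Guerrero-Viu and J.~Markowicz \cite[Theorem~1]{GM} recently adapted her argument to super $\Delta$-points. Their proof covers points with two nonzero coordinates, and uses another lemma on absolute norms together with a case analysis.

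In Section~\ref{sec: ideals} we prove the Langemets--Pirk theorem without either lemma. The point is that no component has to be small. The bidual is an $F$-sum, and subtracting an element of the ideal changes only the first coordinate. By monotonicity, if this almost doubles the norm of a vector, then it must almost double the norm of its first coordinate.

The argument works for every $F$. This extra generality could also be obtained by applying the above results on absolute sums in the bidual and returning by Goldstine's theorem, as in \cite[Section~2]{MPR}, so our contribution is the proof. As in \cite{LP}, we transport slices by the ideal projection and use a density property of the unit ball of the ideal. We also use the familiar device of shrinking a slice by adding a large multiple of a norming functional (cf.\ \cite[Lemma~2.1]{IK}). No result of these papers is assumed in the proof.

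In Section~\ref{sec: KB}, which is independent of Section~\ref{sec: ideals}, we obtain all three parts of the K\"othe--Bochner theorem \cite[Theorem~4.1]{LP} from one inclusion.

\section{Notation and preliminary results}\label{sec: prelim}

As in \cite{LP}, Banach spaces are real and nonzero. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$. We regard $X$ as a subspace of $X^{**}$, and elements of $X^*$ as functionals on $X^{**}$. A \emph{slice} of $B_X$ is a nonempty set $\{u\in B_X\colon x^*(u)>t\}$, where $x^*\in X^*$ and $t\in\mathbb R$. Dividing $x^*$ by $x^*(x)-t$, we see that the slices containing a given $x\in S_X$ are exactly the sets
\begin{equation}\label{eq: slices}
\{u\in B_X\colon x^*(x-u)<1\},\qquad x^*\in X^*.
\end{equation}
Their finite intersections form a base of weak neighbourhoods of $x$ in $B_X$.

A norm $F$ on $\mathbb R^2$ is \emph{absolute and normalized} if $F(a,b)=F(|a|,|b|)$ and $F(1,0)=F(0,1)=1$. Such a norm is nondecreasing in each variable on $[0,\infty)^2$, being even and convex in each variable. Its dual norm $F^*$ is again absolute and normalized, and $F^{**}=F$. We write $X\oplus_F Z$ for $X\times Z$ with the norm $F(\|x\|,\|z\|)$; its dual is $X^*\oplus_{F^*}Z^*$.

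For a closed subspace $Y$ of $X$, let $Y^\perp\subset X^*$ be its annihilator. The canonical identification of $Y^{**}$ with $Y^{\perp\perp}\subset X^{**}$ preserves the norm and the weak$^*$ topology. Goldstine's theorem therefore says that $B_Y$ is weak$^*$ dense in $B_{Y^{\perp\perp}}$.

\section{$F$-ideals}\label{sec: ideals}

A closed subspace $Y$ of $X$ is an \emph{$F$-ideal} (see \cite[pp.~45--46]{HWW}) if $Y^\perp$ is the kernel of a linear projection $P$ on $X^*$ satisfying
\[
\|x^*\|=F^*(\|Px^*\|,\|x^*-Px^*\|)\qquad\text{for all }x^*\in X^*.
\]
The case $F=\|\cdot\|_\infty$ is that of $M$-ideals. The adjoint $Q=P^*$ is a projection of $X^{**}$ onto $(\ker P)^\perp=Y^{\perp\perp}$, so it fixes every element of $Y$. Dualizing $X^*=\ran P\oplus_{F^*}\ker P$ gives
\begin{equation}\label{eq: bidual}
\|z\|=F(\|Qz\|,\|z-Qz\|)\qquad\text{for all }z\in X^{**}.
\end{equation}
In particular, $\|Q\|\leq 1$.

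The following is \cite[Theorem~3.2]{LP} with the extreme point hypothesis omitted.

\begin{thm}\label{thm: ideals}
Let $F$ be any absolute normalized norm on $\mathbb R^2$, and let $Y$ be an $F$-ideal in a Banach space $X$.
\begin{itemize}
\item[$(a)$] The DD2P passes from $X$ to $Y$.
\item[$(b)$] The DLD2P passes from $X$ to $Y$.
\end{itemize}
\end{thm}

\begin{proof}
Fix $y\in S_Y$. For $x\in X$ and $c\geq 1$ we have
\begin{equation}\label{eq: key}
\|y-x\|>c\|x\|\quad\Longrightarrow\quad\|y-Qx\|>c\|Qx\|.
\end{equation}
Indeed, if the inequality on the right fails, then \eqref{eq: bidual} and monotonicity give
\[
\|y-x\|=F(\|y-Qx\|,\|x-Qx\|)\leq F(c\|Qx\|,c\|x-Qx\|)=c\|x\|.
\]

By \eqref{eq: slices} and the Hahn--Banach theorem, it suffices to prove $\sup_{u\in U}\|y-u\|\geq 2$ for
\[
U=\{u\in B_Y\colon x_i^*(y-u)<1\text{ for }i=1,\dots,n\},
\]
where $x_1^*,\dots,x_n^*\in X^*$, with $n=1$ in case $(b)$. Take $x^*\in S_{X^*}$ with $x^*(y)=1$. For each $k\in\mathbb N$, the $n$ functionals $P(x_i^*+kx^*)$ define, as in \eqref{eq: slices}, slices of $B_X$ containing $y$. The assumption on $X$ provides a point $x_k$ in their intersection with $\|y-x_k\|>2-1/k$. Thus, for every $i$,
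\[
x_i^*(y-Qx_k)+k(1-\|Qx_k\|)\leq (x_i^*+kx^*)(y-Qx_k)<1.
\]
The first summand on the left is bounded in $k$ and the second is nonnegative. Hence $\|Qx_k\|\to 1$ and $x_i^*(y-Qx_k)<1$ for all $i$ and $k$. Since $Qx_k\in B_{Y^{\perp\perp}}$, these strict inequalities and Goldstine's theorem place $Qx_k$ in the weak$^*$ closure of $U$. Closed balls of $X^{**}$ are weak$^*$ closed, so \eqref{eq: key} yields
\[
\sup_{u\in U}\|y-u\|\geq\|y-Qx_k\|>\Big(2-\frac1k\Big)\|Qx_k\|\longrightarrow 2.\qedhere
\]
\end{proof}

\begin{rem}
The assumption on $X$ was used only at $y$. Thus an element of $S_Y$ which is a (super) $\Delta$-point of $X$ is a (super) $\Delta$-point of $Y$. For $\Delta$-points of $M$-ideals, this pointwise statement is noted in \cite{Erratum}.
\end{rem}

\begin{rem}
The same use of monotonicity can be expressed with operators. By \cite[Theorem~1.4]{IK}, a space has the DLD2P exactly when $\|I-R\|\geq 2$ for all of its rank-one projections $R$. Restriction to $Y$ identifies $\ran P$ isometrically with $Y^*$, so a rank-one projection $R=y^*\otimes y$ on $Y$ extends, by the same formula, to a rank-one projection $\widetilde R$ on $X$. On $X^*=Y^*\oplus_{F^*}Y^\perp$ we have $(I-\widetilde R)^*=(I-R)^*\oplus I$. Therefore
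\[
\|I-\widetilde R\|\leq\max\{\|I-R\|,1\},
\]
which gives $(b)$ again. For summands, compare \cite[Theorem~3.2]{IK}.
\end{rem}

\section{K\"othe--Bochner spaces}\label{sec: KB}

Let $E$ be a \emph{K\"othe function space} over a complete $\sigma$-finite measure space. This is a Banach space of classes of measurable functions, integrable over sets of finite measure, which contains the indicators of such sets. It is also required that a measurable $g$ with $|g|\leq|h|$ for some $h\in E$ belongs to $E$ and satisfies $\|g\|_E\leq\|h\|_E$. The \emph{K\"othe--Bochner space} $E(X)$ consists of the classes of Bochner measurable $X$-valued functions $f$ with $\|f(\cdot)\|\in E$, normed by $\|\,\|f(\cdot)\|\,\|_E$.

Write $\Delta_X$ for the set of $\Delta$-points of $X$. Following \cite{AHLP}, $X$ has the \emph{convex DLD2P} if $B_X=\clco\Delta_X$. For $x\in S_X$ and $\varepsilon>0$ put
\[
\Delta_\varepsilon(x)=\{u\in B_X\colon\|x-u\|\geq 2-\varepsilon\}.
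\]
By definition, $x$ is a super $\Delta$-point exactly when it lies in the weak closure of every $\Delta_\varepsilon(x)$. By Hahn--Banach separation, it is a $\Delta$-point exactly when it lies in the closed convex hull of every $\Delta_\varepsilon(x)$.

Let $\cl$ denote either of these two operations. For subsets $C_k$ of $X$ and a bounded linear operator $T$ defined on $X^m$,
\begin{equation}\label{eq: closure}
T(\cl C_1\times\dots\times\cl C_m)\subset\cl T(C_1\times\dots\times C_m).
\end{equation}
This holds because closures and convex hulls commute with finite products, while $T$ is linear and continuous for both the norm and the weak topologies.

The next result is \cite[Theorem~4.1]{LP}. Treating each value of a simple function separately is the idea of \cite{Hardtke} and \cite{LP}, and coordinatewise arguments for sums of two spaces appear in \cite{BLR} and \cite{AHLP}. We replace the computations with slices in \cite{LP} by \eqref{eq: closure}. See \cite{GMR} for a related result on weak density of super $\Delta$-points.

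\begin{thm}
Suppose that the simple functions are dense in $E(X)$. Then each of the DD2P, the DLD2P, and the convex DLD2P passes from $X$ to $E(X)$.
\end{thm}

\begin{proof}
Write a simple function of norm one as $f=\sum_{k=1}^m a_kx_k\chi_{A_k}$, with $a_k>0$, $x_k\in S_X$, and disjoint sets $A_k$. Define $T\colon X^m\to E(X)$ by $Tu=\sum_{k=1}^m a_ku_k\chi_{A_k}$. Since $\sum_k a_k\chi_{A_k}$ has norm one in $E$,
\[
\min_k\|u_k\|\leq\|Tu\|\leq\max_k\|u_k\|.
\]
Hence, for $u\in(S_X)^m$ and $\varepsilon>0$, we have $\|Tu\|=1$ and
\[
T\big(\Delta_\varepsilon(u_1)\times\dots\times\Delta_\varepsilon(u_m)\big)\subset\Delta_\varepsilon(Tu).
\]
By \eqref{eq: closure}, $T$ sends $m$-tuples of (super) $\Delta$-points to (super) $\Delta$-points.

If $X$ has the DD2P (resp.\ DLD2P), it follows that every such $f$ is a super $\Delta$-point (resp.\ $\Delta$-point). Given $g\in S_{E(X)}$ and $\varepsilon>0$, take norm-one simple functions $f_j\to g$. For large $j$ we have $f_j\in\cl\Delta_{\varepsilon/2}(f_j)\subset\cl\Delta_\varepsilon(g)$. The last set is norm closed, so it contains $g$, as required.

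If $X$ has the convex DLD2P, then \eqref{eq: closure} gives
\[
f\in T\big((\clco\Delta_X)^m\big)\subset\clco\Delta_{E(X)}.
\]
By density, $\clco\Delta_{E(X)}$ contains $S_{E(X)}$, and so it equals $B_{E(X)}$.
\end{proof}

\end{document}
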